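\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{The Sharp Dissipation Threshold for the 2D Almost Resistive MHD Equations in a Square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Yuan and Zhao showed that the vorticity of the 2D resistive MHD equations stays bounded under a velocity dissipation whose symbol grows faster than $\log|\xi|$. We prove that in a square with free-slip walls this condition is necessary as well as sufficient, if arbitrary uniform applied fields $B$ are allowed. At the critical order $2\pi\nu\log|\xi|$ we find the exact threshold. If $2|B_1B_2|<\pi^2\nu$, smooth data have a unique solution with bounded vorticity, which is global for small data. If $2|B_1B_2|>\pi^2\nu$, an arbitrarily small Taylor--Green vortex has no such solution on any time interval. The counterexample uses a corner, and the inviscid problem in the whole plane is not settled here.
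\end{abstract}

\vspace{.1in}
\noindent{\bf Key words:}\quad Resistive MHD equations, logarithmic dissipation, bounded vorticity, sharp threshold.

\section{Introduction}

We study the two-dimensional magnetohydrodynamic system
\begin{equation}\label{mhd}
\left\{
\begin{aligned}
&u_t+u\cdot\nabla u+\cL u+\nabla\Pi=b\cdot\nabla b,\\
&b_t+u\cdot\nabla b-\Delta b=b\cdot\nabla u,\\
&\nabla\cdot u=\nabla\cdot b=0,\qquad (u,b)|_{t=0}=(u_0,b_0),
\end{aligned}\right.
\end{equation}
for a velocity $u$, a magnetic field $b$ and a pressure $\Pi$. The dissipation is
\begin{equation}\label{L}
\cL f(x)=\int_{\R^2}\big(f(x)-f(x-y)\big)K(y)\dd y,\qquad K(y)=\frac{k(|y|)}{|y|^2}\ge0 .
\end{equation}
We always assume that $K$ is radially nonincreasing and that
\begin{equation}\label{k}
\int_0^1k(r)\dd r+\int_1^\infty\frac{k(r)}r\dd r<\infty,\qquad
\nu:=\lim_{r\to0}k(r)\ \text{exists in }[0,\infty].
\end{equation}
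For finite $\nu$ the symbol of $\cL$ is $(2\pi\nu+o(1))\log|\xi|$ at high frequency. The case $\nu=\infty$ is that of a symbol growing faster than $\log|\xi|$.

For $\cL=0$ the Cauchy problem in $\R^2$ has global $H^1$ solutions \cite{CW,LZ}, and their regularity is a well-known open problem. Continuation criteria can be found in \cite{A2,WZZ,Zh}. Global regularity holds if the magnetic diffusion is slightly strengthened \cite{A1,CWY,JZ}, or if $\cL=(-\Delta)^\alpha$ with $\alpha>0$ \cite{F}; see also \cite{DYYZ}. Using the method of Constantin and Vicol \cite{CV}, Yuan and Zhao \cite{YZ} reached operators of logarithmic type. They write $k=1/m$, prove global regularity under a Dini condition on $m$, and sketch in their Remark 3.1 why $m(0+)=0$, that is $\nu=\infty$, is enough. The decisive step is a bound on the vorticity $\omega=\nabla^\perp\cdot u$ in $L^\infty$.

On the negative side, $L^\infty$ ill-posedness is known for the Euler equation with a Riesz transform forcing \cite{EM,ES}, and mild ill-posedness is known for \eqref{mhd} with $\cL=0$ near a uniform field \cite{WZ}. These examples have no dissipation $\cL$, and their small scales are put into the data. They do not show whether the condition $\nu=\infty$ is needed for smooth data.

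We answer this question in the square $Q=(0,\pi)^2$. Given a constant applied field $B=(B_1,B_2)$, we impose
\begin{equation}\label{bc}
u\cdot\mathbf n=0,\qquad (b-B)\cdot\mathbf n^\perp=0\qquad\text{on }\partial Q .
\end{equation}
The walls are free-slip: $\cL$ acts on the mirror extension of $u$ to $\T^2=(\R/2\pi\mathbb Z)^2$. A function on $\T^2$ is called odd (even) if it is odd (even) in each variable. With $\nabla^\perp=(-\partial_2,\partial_1)$, write
\[
u=\nabla^\perp\phi,\qquad b=\nabla^\perp\psi,\qquad \psi=\psi_B+a,\qquad
\psi_B=B_2|x_1|-B_1|x_2|\ \text{ on }[-\pi,\pi]^2,
\]
where $\phi$ is odd and $a$ is even. Put $\omega=\Delta\phi$ and $j=\Delta a$. After a change of pressure, \eqref{mhd} and \eqref{bc} become
\begin{equation}\label{sys}
u_t+u\cdot\nabla u+\cL u+\nabla\Pi=-j\nabla\psi,\qquad
a_t+u\cdot\nabla\psi=\Delta a\qquad\text{on }\T^2 .
\end{equation}
The data are \emph{smooth} if $\phi_0,a_0\in C^\infty(\T^2)$. A \emph{solution} on $[0,T]$ is a distributional solution of \eqref{sys} that attains the data, has the above symmetries, and satisfies $a\in L^\infty(0,T;H^2)$ and $\omega\in L^\infty(0,T;L^q)$ for all $q<\infty$. Smooth data always have a global solution (Lemma \ref{exist}). A solution with bounded vorticity is the only solution with its data (Lemma \ref{uniq}).

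Our first theorem shows that the condition of \cite{YZ} is optimal in this setting.

\begin{theorem}\label{thm1}
For an operator \eqref{L}--\eqref{k} the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $\nu=\infty$.
\item[\rm(ii)] For every $B$ and all smooth data there is a global solution with $\omega\in L^\infty(Q\times(0,T))$ for every $T<\infty$.
\item[\rm(iii)] For every $B$ and all smooth data there is a solution with bounded vorticity on some interval $[0,T]$, $T>0$.
\end{enumerate}
\end{theorem}

The second theorem locates the transition when $\nu$ is finite.

\begin{theorem}\label{thm2}
Let $0\le\nu<\infty$.
\begin{enumerate}
\item[\rm(a)] Suppose $2|B_1B_2|<\pi^2\nu$. For every $R>0$ there are $T_1,\varepsilon_1>0$ such that smooth data with $\|\phi_0\|_{C^3}+\|a_0\|_{C^3}\le R$ have a unique solution on $[0,T_1]$, and
\[
\|\omega(t)\|_{L^\infty}\le\|\omega_0\|_{L^\infty}+1 .
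\]
If also $\|u_0\|_{L^2}+\|\nabla a_0\|_{L^2}\le\varepsilon_1$, the same holds on $[0,\infty)$.
\item[\rm(b)] Suppose $2B_1B_2>\pi^2\nu$, and put $\gamma=2B_1B_2/(\pi^2\nu)\in(1,\infty]$. Let the data be smooth with $\partial_{12}\phi_0(0)\ne0$. Then every solution, on every interval $[0,T]$, satisfies
\[
\sup_{q\ge2}\,q^{-\delta}\|\omega\|_{L^\infty(0,T;L^q)}=\infty
\qquad\text{for }\ 0\le\delta<\min\{\gamma-1,\tfrac12\}.
\]
In particular, its vorticity is unbounded.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (b) applies to $b_0=B$ and $u_0=\varepsilon\nabla^\perp(\sin x_1\sin x_2)$ for any $\varepsilon\neq0$. It also excludes the logarithmic growth in $q$ allowed by Yudovich \cite{Y2}. The reflection $x_1\mapsto\pi-x_1$ covers the case $2B_1B_2<-\pi^2\nu$. We do not treat the case of equality.
\end{remark}

\begin{remark}
The constant can be predicted as follows. At distance $e^{-\ell}$ from the origin, let $A$ be the vorticity and $\Omega=\partial_1u_1$ the strain. Vorticity in a right angle creates strain at all smaller scales, as in Bahouri--Chemin \cite{BC} and Kiselev--\v Sver\'ak \cite{KS}. An oblique field turns this strain back into vorticity. To leading order,
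\[
\partial_\ell\Omega=\frac2\pi A,\qquad \partial_tA+2\pi\nu\ell A=2B_1B_2\,\Omega ,
\]
which suggests $A\sim\ell^{\gamma-1}$. A reduction of this kind, without dissipation or boundary, appears in \cite{ES}. Our main tool, Lemma \ref{key}, justifies it along every particle path, with errors proportional to the local size of the solution. It is used for both parts of Theorem \ref{thm2}. The maximum principle behind \cite{YZ} requires $|b|^2<2\pi\nu$, whereas part (a) allows arbitrarily strong fields.
\end{remark}

\begin{remark}
We do not decide the problem with $\cL=0$ in $\R^2$ or in a smooth domain. Part (b) does show that the standard global estimates are compatible with unbounded vorticity. In our examples $\omega$ lies in every $L^q$, $b$ is $C^{1,1/2}$ up to the boundary, and $b_t+u\cdot\nabla b$ is H\"older continuous for $t>0$.
\end{remark}

\section{Preliminaries}

We write $\|\cdot\|_q$ for the norm of $L^q(\T^2)$, and often use the Calder\'on--Zygmund bound $\|\nabla^2\phi\|_q\le Cq\|\omega\|_q$ for $q\ge2$. The \emph{walls} are the lines $x_i\in\pi\mathbb Z$, the \emph{corners} are their intersections, and $d(x)$ is the distance from $x$ to the walls. Let $s$ be the odd function equal to $1$ on $Q$. Since $u$ is tangent to the walls,
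\begin{equation}\label{tang}
u\cdot\nabla s=0,\qquad \|\nabla(u\cdot\nabla\psi_B)\|_q\le C\|\nabla u\|_q .
\end{equation}
We denote by $\cL_r$ the operator \eqref{L} with the integral restricted to $|y|<r$.

The first two lemmas adapt known estimates \cite{A2,CW,YZ,Zh} to \eqref{bc}.

\begin{lemma}\label{exist}
Smooth data have a global solution for which $\|\omega\|_{L^\infty(0,T;L^q)}$ and $\|a\|_{L^\infty(0,T;H^2)}$ are bounded independently of $k$, for all finite $q$ and $T$.
\end{lemma}

\begin{proof}
Add $-\varepsilon\Delta$ to $\cL$ and use the Galerkin method with sines and cosines. Testing \eqref{sys} with $u$ and $-j$ gives
\begin{equation}\label{energy}
\frac{\mathrm d}{\mathrm dt}\big(\|u\|_2^2+\|\nabla a\|_2^2\big)+2\|j\|_2^2\le0 .
\end{equation}
At the next order,
\[
\frac12\frac{\mathrm d}{\mathrm dt}\big(\|\omega\|_2^2+\|j\|_2^2\big)+\|\nabla j\|_2^2
\le\int\omega\,\nabla^\perp\psi\cdot\nabla j+\int\nabla j\cdot\nabla(u\cdot\nabla\psi).
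\]
By \eqref{tang}, the terms containing $\psi_B$ are at most $C\|\omega\|_2\|\nabla j\|_2$. Integration by parts reduces the terms containing $a$ to $-2\int j\,\nabla u:\nabla^2a$, which is at most $C\|\omega\|_2\|j\|_2\|\nabla j\|_2$. Gronwall's inequality and \eqref{energy} now bound $\omega$ and $j$ in $L^\infty L^2$.

For the resulting viscous solutions, $u\cdot\nabla\psi$ is bounded in $L^\infty L^q$ for all $q<\infty$. Heat kernel estimates and maximal regularity \cite{LR} bound $\nabla a$ in $L^\infty L^\infty$ and $\nabla^2a$ in $L^qL^q$. Since
\[
\|\nabla(u\cdot\nabla\psi)\|_q\le C\|\omega\|_q+\|u\|_{2q}\|\nabla^2a\|_{2q},
\]
maximal regularity also gives $\int_0^t\|\nabla j\|_q^q\le C+C\int_0^t\|\omega\|_q^q$. The vorticity equation gives $\|\omega(t)\|_q\le\|\omega_0\|_q+C\int_0^t\|\nabla j\|_q$. These quantities are finite for $\varepsilon>0$, so Gronwall's inequality bounds $\|\omega\|_q$ independently of $\varepsilon$ and $k$. The Aubin--Lions lemma lets us pass to the limit $\varepsilon\to0$.
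\end{proof}

\begin{lemma}\label{mag}
Every solution with smooth data satisfies, on $\T^2$,
\begin{equation}\label{vort}
\omega_t+u\cdot\nabla\omega+\cL\omega=-b_1^2\partial_{11}\phi-b_2^2\partial_{22}\phi+s\,(F-2\mu\,\partial_{12}\phi),
\end{equation}
where $\mu=s\,b_1b_2$ and $F$ are even. At the corners $\mu=B_1B_2$ and $F=0$ for $t>0$. Moreover,
\[
\|b\|_{C^{1,1/2}(\overline Q)}\le C_1,\qquad
\|u_t\|_8+\|b_t\|_\infty+\|F\|_\infty\le C_2,\qquad
\|F(t)\|_{C^{1/2}}\le C_2(1+t^{-1/4}).
\]
Here $C_1$ depends only on $B$, the $C^3$ norms of $\phi_0,a_0$, and $\|\omega\|_{L^\infty(0,T;L^8)}$. The constant $C_2$ depends in addition on the integrals in \eqref{k}. Neither depends otherwise on $T$.
\end{lemma}

\begin{proof}
Every solution is regular enough for \eqref{energy}. We use Duhamel's formula repeatedly, starting at time $0$ if $t\le1$ and at time $t-1$ otherwise.

The velocity is bounded in $C^{3/4}$. The equation $a_t-\Delta a=-u\cdot\nabla\psi$, the bound \eqref{energy} and the singular Gronwall inequality bound $\nabla a$ in $L^\infty$, and then in $C^{3/4}$. Thus the even function $u\cdot\nabla\psi$ is bounded in $C^{3/4}(\T^2)$. Hence $\nabla^2a$ is bounded in $C^{1/2}$ and $a_t$ is bounded. By \eqref{k}, $\|\cL u\|_8\le C\|u\|_{W^{1,8}}$, so $u_t$ is bounded in $L^8$.

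The function $E=a_t$ solves
\[
E_t+u\cdot\nabla E-\Delta E=-u_t\cdot\nabla\psi
\]
with the Lipschitz initial value $\Delta a_0-u_0\cdot\nabla\psi_0$. For $t\le1$, the operator $\nabla e^{t\Delta}$ maps $L^8$ to $L^\infty$ with norm at most $Ct^{-5/8}$, and to $C^{1/2}$ with norm at most $Ct^{-7/8}$. Therefore $\|\nabla E\|_\infty\le C$ and $\|\nabla E(t)\|_{C^{1/2}}\le C(1+t^{-1/4})$.

The curl of $-j\nabla\psi$ is the odd function $b\cdot\nabla j$, and $j=E-b\cdot\nabla\phi$. This gives \eqref{vort} with
\[
F=b\cdot\nabla E-(b\cdot\nabla b)\cdot\nabla\phi\qquad\text{in }Q .
\]
By symmetry $\nabla a$, $\nabla E$ and $\nabla\phi$ vanish at the corners.
\end{proof}

In particular, $b_1^2$, $b_2^2$ and $\mu$ are Lipschitz on $\T^2$. We always take weakly continuous representatives in time.

\begin{lemma}\label{renorm}
Let $u$ be the velocity of a solution. Suppose $f_t+u\cdot\nabla f+\cL_rf=G$, with $f\in L^\infty L^q$ and $G\in L^1L^q$ for all $q<\infty$. Then, for $t_0\le t$ and $2\le p<\infty$,
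\[
\|f(t)\|_p\le\|f(t_0)\|_p+\int_{t_0}^t\|G\|_p,\qquad
\int f_+(t)\le\int f_+(t_0)+\int_{t_0}^t\!\int_{\{f>0\}}G .
\]
\end{lemma}

\begin{proof}
Mollify in space. The mollifier commutes with $\cL_r$, and its commutator with $u\cdot\nabla$ tends to zero in $L^1L^q$ by the DiPerna--Lions lemma \cite{DL}. For smooth $h$ and convex $\Phi\in C^1$, the symmetry of $K$ gives $\int\Phi'(h)\cL_rh\ge0$. Hence
\[
\int\Phi(f(t))\le\int\Phi(f(t_0))+\int_{t_0}^t\!\int\Phi'(f)G
\]
whenever $\Phi'$ has polynomial growth. Take $\Phi(f)=|f|^p$, or let $\Phi(f)$ approximate $f_+$.
\end{proof}

The next lemma is a quantitative form, for weak solutions, of the observation in \cite[Remark 3.1]{YZ}.

\begin{lemma}\label{maxp}
Suppose a solution satisfies $\omega(t_0)\in L^\infty$ and $\sup_{[t_0,t_1]}\|b\|_\infty^2<2\pi\nu$. Then there is $C_*$ such that
\[
\|\omega(t)\|_\infty\le\|\omega(t_0)\|_\infty+C_*(t-t_0),\qquad t_0\le t\le t_1 .
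\]
\end{lemma}

\begin{proof}
Let $H(x,y)=|b(x)|^2\cos(2\vartheta)/(2\pi|y|^2)$, where $\vartheta$ is the angle between $y$ and $b(x)$. Choose $\rho<1$ so small that
\[
J(x,y):=K(y)+H(x,y)\mathbf 1_{|y|<\rho}\ge0 .
\]
By the Biot--Savart law, the right side of \eqref{vort} equals
\[
-\tfrac12|b|^2\omega+\mathrm{P.V.}\int_{|y|<\rho}H(x,y)\,\omega(x-y)\dd y+G_0,\qquad |G_0|\le C_* .
\]
Put $f=\omega-\|\omega(t_0)\|_\infty-C_*(t-t_0)$ and $v=f_+$. Since $H$ has zero mean on circles,
\[
f_t+u\cdot\nabla f+\cL_rf=\int_{|y|>r}J(x,y)\big(f(x-y)-f(x)\big)\dd y-\tfrac12|b|^2\omega+G_0-C_*+G_r ,
\]
where $G_r\to0$ in $L^2L^2$ as $r\to0$. We have $\mathbf 1_{\{f(x)>0\}}(f(x-y)-f(x))\le v(x-y)-v(x)$, and $\omega>0$ where $f>0$. As $b$ is Lipschitz between the walls,
\begin{align*}
\iint_{|y|>r}J(x,y)\big(v(x-y)-v(x)\big)\dd y\dd x
&=\int v(x)\int_{r<|y|<\rho}\big(H(x+y,y)-H(x,y)\big)\dd y\dd x\\
&\le C\int v\log\frac{2\pi}{d}\le Cq\,\|v\|_1^{1-2/q}\|v\|_2^{2/q}
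\end{align*}
for $q>2$. Apply Lemma \ref{renorm} and let $r\to0$. We obtain $\|v(t)\|_1\le Cq\int_{t_0}^t\|v\|_1^{1-2/q}$, so $\|v(t)\|_1\le(2C(t-t_0))^{q/2}$. Letting $q\to\infty$ and iterating in time gives $v=0$. The lower bound follows because $\omega$ is odd.
\end{proof}

\begin{lemma}\label{uniq}
Two solutions with the same smooth data coincide if one of them has bounded vorticity.
\end{lemma}

\begin{proof}
We follow \cite{Y1}. Let $(u,a)$ have bounded vorticity, let $(u',a')$ be the other solution, and put $v=u-u'$, $h=a-a'$, $Y=\|v\|_2^2+\|\nabla h\|_2^2$. The functions $u,u',\nabla\psi,j'$ are bounded. Testing the difference of the equations with $v$ and $-\Delta h$ gives
\[
Y'+\|\Delta h\|_2^2\le CY+2\int|\nabla u||v|^2\le Cq\,Y^{1-1/q},\qquad q\ge2 .
\]
As in the previous proof, $Y=0$.
\end{proof}

We now describe the vorticity at small scales. Let $X(t)$ be a particle path, $\dot X=u(X,t)$. For an integer $n\ge1$, let $D_n=D_n(t)$ be the disc with center $X(t)$ and radius $e^{-n}$, and let $\langle f\rangle_n$ be the mean of $f$ over it. Define
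\[
\|f\|_{p,n}=\langle|f|^p\rangle_n^{1/p},\qquad [f]_{p,n}=\inf_{c\in\R}\|f-c\|_{p,n},\qquad
\Omega_n=-\langle\partial_{12}\phi\rangle_n .
\]
We have
\begin{equation}\label{avg}
\|f\|_{p,n+h}\le e^{2h/p}\|f\|_{p,n}\quad(h\ge0),\qquad
\|f\|_{p,\ell}\le e^2\|f\|_n\quad(p,\ell\le n).
\end{equation}
By Newton's theorem, averaging the kernel of $\partial_{12}\Delta^{-1}$ over a disc removes exactly the part of the kernel inside that disc (see, e.g., \cite[Section 4.3]{Zh}). Hence
\begin{equation}\label{incr}
\Omega_{n+1}-\Omega_n=I_n(\omega),\qquad
I_n(f):=\frac1\pi\int_{e^{-n-1}<|y|<e^{-n}}\frac{y_1y_2}{|y|^4}f(X+y)\dd y .
\end{equation}
The functional $I_n$ vanishes on constants, so $|I_n(f)|\le C[f]_{p,n}$. Also $|I_n(s)|\le2/\pi$, and $I_n(s)=2/\pi$ if $X=0$. Finally, $I_n(s)=0$ unless $D_n$ meets both a horizontal and a vertical wall, because $I_n$ vanishes on functions of one coordinate.

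Set
\[
g_n=\int_{|y|>e^{-n}}K(y)\dd y,\qquad \tau_n=\int_0^Te^{-g_nt}\dd t,\qquad
\cK_nf(t)=\int_0^te^{-g_n(t-t')}f(t')\dd t',
\]
and
\[
A_n=\cK_n\big(2\mu(X)\,\Omega_n+F(X)\big).
\]
Note that $g_n/n\to2\pi\nu$. A star on a function of $t$ denotes its supremum over $[0,t]$.

\begin{lemma}\label{key}
Let $\sup_{(0,1]}k+\int_1^\infty k(r)r^{-1}\dd r\le k_0$ and $0\le\delta<\frac12$. Suppose a solution on $[0,T]$ satisfies
\begin{equation}\label{hyp}
\|\omega(t)\|_q\le Mq^\delta\qquad(q\ge2,\ 0\le t\le T).
\end{equation}
There is $C_0$, depending only on $k_0$, $M$, $B$ and the $C^3$ norms of $\phi_0,a_0$, with the following property. Let $n\ge C_0$ and $p\in[\sqrt n,2\sqrt n]$ be integers, and assume
\[
\kappa_n:=C_0\,\tau_n\,n^{1/2+\delta}\le1 .
\]
Then, along every particle path and for all $t\le T$,
\begin{equation}\label{keyest}
[\omega-A_ns]_{p,n}^*\le\kappa_n\Big([\omega]_{p,n-4p}^*+|A_n|^*\Big)+e^{-p/2}.
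\end{equation}
\end{lemma}

\begin{proof}
Let $r=e^{-(n-2p)}$ and $K^r=K\mathbf 1_{|y|>r}$, so that
\[
\cL\omega=\cL_r\omega+g_{n-2p}\,\omega-K^r*\omega .
\]
Define $z(t)$ by
\[
\dot z+g_{n-2p}\,z=(K^r*\omega)(X)-\sum_{i=1}^2b_i^2(X)\langle\partial_{ii}\phi\rangle_n,\qquad z(0)=\omega_0(X(0)),
\]
and put $\zeta=\omega-z$ and $N=\|\zeta\|_{p,n-4p}$. By \eqref{vort},
\begin{equation}\label{zeta}
\zeta_t+u\cdot\nabla\zeta+\cL_r\zeta+g_{n-2p}\,\zeta=s\big(2\mu(X)\Omega_n+F(X)\big)+\mathcal R .
\end{equation}
Here $\mathcal R$ is the error made in replacing $K^r*\omega$, $b_i^2$, $\mu$, $F$ by their values at $X$, and $\nabla^2\phi$ by $\langle\nabla^2\phi\rangle_n$.

\emph{Step 1.} We claim that
\begin{equation}\label{Rest}
\|\mathcal R\|_{p,n-p}\le CpN+Cn^2e^{-p}(1+t^{-1/4}).
\end{equation}
Since $K$ is radially nonincreasing, $K^r$ has total variation at most $C/r$, and its periodization is bounded by $Cr^{-2}$. For $|h|\le re^{-p}$, the periodization of $K^r(\cdot+h)-K^r$ therefore has $L^1$ norm at most $Ce^{-p}$ and $L^\infty$ norm at most $Ce^{2n}$. Its $L^{n/(n-1)}$ norm is then at most $Ce^{-p}$. By \eqref{hyp} with $q=n$,
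\[
|K^r*\omega-(K^r*\omega)(X)|\le Cn^\delta e^{-p}\qquad\text{on }D_{n-p}.
\]
Next, \eqref{avg} and \eqref{hyp} give
\begin{equation}\label{crude}
\|\nabla^2\phi\|_{p,\ell}\le Cn^{1+\delta}\qquad(\ell\le n).
\end{equation}
By Lemma \ref{mag}, freezing $b_i^2$, $\mu$ and $F$ thus costs at most $Cn^2e^{-(n-p)/2}(1+t^{-1/4})$.

Let $\phi_1$ be the planar Newton potential of $\zeta\mathbf 1_{D_{n-2p}}$. Then $\|\nabla^2\phi_1\|_{p,n-2p}\le CpN$. The matrix $\nabla^2(\phi-\phi_1)$ is harmonic in $D_{n-2p}$, and the mean of its modulus there is at most $C(n^2+pN)$. Its oscillation on $D_{n-p}$ is therefore at most $Ce^{-p}(n^2+pN)$. Together with \eqref{avg}, this gives
\[
\big\|\nabla^2\phi-\langle\nabla^2\phi\rangle_n\big\|_{p,n-p}\le CpN+Cn^2e^{-p},
\]
and \eqref{Rest} follows.

\emph{Step 2.} Let $\chi$ equal $1$ on $D_n$, vanish outside $D_{n-p}$, and be affine in $\log|x-X|$ in between. Put $w=\chi(\zeta-A_ns)$. By \eqref{tang} and \eqref{zeta},
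\begin{equation}\label{weq}
\begin{aligned}
(\partial_t+u\cdot\nabla+\cL_r+g_n)w={}&\chi\mathcal R+(g_n-g_{n-2p})\chi\zeta+[\cL_r,\chi]\zeta-A_n\cL_r(\chi s)\\
&+(\zeta-A_ns)\,\big(u-u(X)\big)\cdot\nabla\chi .
\end{aligned}
\end{equation}
We use the norm $\|f\|=|D_n|^{-1/p}\|f\|_p$. For functions supported in $D_{n-4p}$ it equals $e^8\|f\|_{p,n-4p}$. All terms in \eqref{weq} are supported in $\{|x-X|\le2r\}\subset D_{n-4p}$.

Since $k\le k_0$ on $(0,1]$, we have $g_n-g_{n-2p}\le Cp$. Moreover,
\[
|\chi(x)-\chi(x-y)|\le\min\{1,e^n|y|\},\qquad
\int_{|y|<r}\min\{1,e^n|y|\}K(y)\dd y\le Cp .
\]
The commutator
\[
[\cL_r,\chi]\zeta(x)=\int_{|y|<r}\big(\chi(x)-\chi(x-y)\big)\zeta(x-y)K(y)\dd y
\]
involves only values of $\zeta$ in $D_{n-4p}$, so $\|[\cL_r,\chi]\zeta\|\le CpN$. Since $s(x-y)=s(x)$ for $|y|<d(x)$, we also get
\[
|\cL_r(\chi s)(x)|\le Cp+C\log_+\frac r{d(x)},\qquad\text{hence}\qquad\|\cL_r(\chi s)\|\le Cp .
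\]
On the support of $\nabla\chi$, Morrey's inequality gives
\[
|u(x)-u(X)|\le C\|\nabla u\|_n|x-X|^{1-2/n}\le Cn^{1+\delta}|x-X|,
\]
while $|\nabla\chi|=1/(p|x-X|)$. The last term of \eqref{weq} therefore has norm at most $Cn^{1/2+\delta}(N+|A_n|)$.

\emph{Step 3.} As $\omega_0$ is Lipschitz, $\|w(0)\|\le Ce^{-(n-p)}$. Lemma \ref{renorm}, applied to $e^{g_nt}w$, and the bound $\tau_n\le1$ yield
\[
\|w\|^*\le C\tau_nn^{1/2+\delta}\big(N^*+|A_n|^*\big)+Cn^2e^{-p}.
\]
For every constant $c$ we have $|c-z|\le\|\omega-c\|_{p,n}+\|w\|+|A_n|$. By \eqref{avg}, this implies
\[
N\le C[\omega]_{p,n-4p}+\|w\|+|A_n| .
\]
If $C_0$ is large, the term $\|w\|^*$ on the right can be absorbed. Since $[\omega-A_ns]_{p,n}\le\|w\|$, we obtain \eqref{keyest}.
\end{proof}

\section{The Proofs of Theorems 1.1 and 1.2}

\begin{proof}[Proof of Theorem \ref{thm2}\,{\rm(b)}]
Suppose that \eqref{hyp} holds on some interval $[0,T]$, with $0\le\delta<\min\{\gamma-1,\frac12\}$. We will decrease $T$ below. The constants $C$, and the meaning of ``large $n$'', do not depend on this choice.

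Take the particle path $X\equiv0$, and put
\[
\sigma=-\partial_{12}\phi_0(0)\ne0,\qquad c_0=\frac{4B_1B_2}\pi>0,\qquad \eta=\frac14\Big(\frac12-\delta\Big).
\]
By Lemma \ref{mag}, $A_n=2B_1B_2\,\cK_n\Omega_n$. Let $n_*=\infty$ if $\nu>0$, and $n_*=\lfloor T^{-1/(1-\eta)}\rfloor$ if $\nu=0$. Since $\tau_n\le\min\{T,1/g_n\}$, in both cases
\begin{equation}\label{small}
\tau_n\le n^{-1+\eta},\qquad \kappa_n\le n^{-2\eta},\qquad |A_n|^*\le Cn^{-1+\eta}|\Omega_n|^*
\end{equation}
for all large $n\le n_*$.

\emph{Step 1: a recursion for the strain.} Fix a large $n\le n_*$, and let
\[
p=\lceil\sqrt n\rceil,\qquad W_n(t)=\max_{n/2\le\ell\le n}|\Omega_\ell|^*(t).
\]
For $n/2\le\ell\le n$, Lemma \ref{key} and \eqref{small} give
\[
[\omega]^*_{p,\ell}\le Cn^{-2\eta}[\omega]^*_{p,\ell-4p}+Cn^{-1+\eta}W_n+e^{-p/2}.
\]
Iterate this $\lceil2/\eta\rceil$ times, starting from $\ell=n-4p$. In the last step use $[\omega]_{p,\ell}\le Cn^\delta$, which follows from \eqref{avg}. The result is
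\[
[\omega]^*_{p,n-4p}\le Cn^{-1+\eta}W_n+Cn^{-3}.
\]
One more application of Lemma \ref{key} gives $[\omega-A_ns]_{p,n}\le Cn^{-1-\eta}(W_n+1)$. By \eqref{incr} and $I_n(s)=2/\pi$,
\begin{equation}\label{rec}
\Omega_{n+1}=(1+c_0\cK_n)\Omega_n+e_n,\qquad |e_n(t)|\le Cn^{-1-\eta}\big(W_n(t)+1\big).
\end{equation}

\emph{Step 2: comparison.} Fix $n_0$ so large that \eqref{rec} holds for $n_0\le n\le n_*$, that $|\Omega_n(0)-\sigma|\le|\sigma|/8$ for $n\ge n_0/2$, and that
\begin{equation}\label{tail}
C(2|\sigma|+1)\sum_{n\ge n_0}n^{-1-\eta}\le\frac{|\sigma|}4 .
\end{equation}
Each $\Omega_n$ is continuous in time. So, for all small $T$, we have $|\Omega_n(t)-\sigma|\le|\sigma|/4$ whenever $n_0/2\le n\le n_0$ and $t\le T$.

Define $P_n\equiv1$ for $n\le n_0$ and $P_{n+1}=(1+c_0\cK_n)P_n$ for $n\ge n_0$. The functions $P_n(t)\ge1$ are nondecreasing in both $n$ and $t$. Put $\epsilon_n=|\sigma|/4$ for $n\le n_0$, and $\epsilon_{n+1}=\epsilon_n+C(2|\sigma|+1)n^{-1-\eta}$ for $n\ge n_0$. By \eqref{tail}, $\epsilon_n\le|\sigma|/2$. We claim that
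\[
|\Omega_n-\sigma P_n|\le\epsilon_nP_n\quad\text{on }[0,T],\qquad n_0/2\le n\le n_* .
\]
Indeed, if this holds up to some $n\ge n_0$, then $W_n+1\le(2|\sigma|+1)P_n$. Since $1+c_0\cK_n$ preserves order, \eqref{rec} gives the claim for $n+1$. Combining the claim with \eqref{crude}, we find
\begin{equation}\label{upper}
\tfrac12|\sigma|P_n(T)\le|\Omega_n(T)|\le Cn^{1+\delta},\qquad n_0\le n\le n_* .
\end{equation}

\emph{Step 3: growth of $P_n$.} Fix $\lambda>2\pi\nu$ and let $n_1=\lceil4c_0/(\lambda^2T)\rceil$. For small $T$ we have $n_1\ge n_0$ and $g_i\le\lambda i$ for all $i\ge n_1$. For $n>n_1$ it follows that $P_n(T)\ge\mathfrak m([0,T])$, where $\mathfrak m$ is the convolution of the measures
\[
\delta_0+c_0e^{-\lambda it}\mathbf 1_{t>0}\dd t,\qquad n_1\le i<n ,
\]
and $\delta_0$ is the Dirac mass. After normalization, $\mathfrak m$ is a probability measure with mean at most
\[
\sum_{i\ge n_1}\frac{c_0}{\lambda^2i^2}\le\frac{2c_0}{\lambda^2n_1}\le\frac T2 .
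\]
By Markov's inequality, at least half of its mass lies in $[0,T]$. Therefore
\begin{equation}\label{lower}
P_n(T)\ge\frac12\prod_{i=n_1}^{n-1}\Big(1+\frac{c_0}{\lambda i}\Big)\ge c_\lambda\,(nT)^{c_0/\lambda},
\end{equation}
where $c_\lambda>0$ is independent of $n$ and $T$.

If $\nu>0$, then $c_0/(2\pi\nu)=\gamma>1+\delta$. Choose $\lambda$ with $c_0/\lambda>1+\delta$, fix a small $T$, and let $n\to\infty$. Then \eqref{lower} contradicts \eqref{upper}.

If $\nu=0$, choose $\lambda$ with $c_0/\lambda=2/\eta$ and take $n=n_*$. For small $T$ we have $n_*>n_1$ and $n_*T\ge n_*^\eta/2$. Thus $P_{n_*}(T)\ge c\,n_*^2$, which contradicts \eqref{upper} as $T\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}\,{\rm(a)}]
Now $\nu>0$ and $\gamma_0:=2|B_1B_2|/(\pi^2\nu)<1$. Fix $\theta$ with $\max\{\gamma_0,\frac12\}<\theta<1$.

\emph{Step 1: approximation.} By Lemma \ref{mag} there is $b_*$, depending only on $R$ and $B$, such that $\|b\|_\infty\le b_*$ as long as
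\begin{equation}\label{boot}
\|\omega(t)\|_\infty\le\|\omega_0\|_\infty+2 .
\end{equation}
For $0<\varepsilon<1$, replace $k$ by $k_\varepsilon=k+b_*^2\mathbf 1_{r<\varepsilon}$, and take a global solution from Lemma \ref{exist}. Let $T_\varepsilon$ be the supremum of all $T$ such that \eqref{boot} holds on $[0,T]$.

We have $2\pi k_\varepsilon(0+)>b_*^2$, and $\|b\|_\infty$ is continuous in time. Lemma \ref{maxp} therefore shows that $T_\varepsilon>0$. It also shows that $T_\varepsilon>T$ whenever \eqref{boot} holds on $[0,T]$ with strict inequality at $T$. If $T_\varepsilon<\infty$, then \eqref{boot} holds at $T_\varepsilon$ by weak continuity.

We work on $[0,T]$ for any finite $T\le T_\varepsilon$. All constants and all terms $o(1)$ below are uniform in $\varepsilon$, in $T$, in the data and in the particle path. Since $k_\varepsilon\ge k$, the numbers $g_n$ associated with $k_\varepsilon$ satisfy $g_n\ge(2\pi\nu-o(1))n$. Hence Lemma \ref{key} applies for large $n$, with $\delta=0$ and $\kappa_n\le Cn^{-1/2}$.

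\emph{Step 2: the strain.} Let $V_n$ be the supremum of $|\Omega_n(t)|$ over all particle paths and all $t\le T$. By \eqref{crude}, $V_n\le Cn$. Consequently
\begin{equation}\label{first}
|A_n|\le \frac{C(V_n+1)}n\le C,\qquad [\omega-A_ns]_{p,n}\le Cn^{-1/2}\quad(\sqrt n\le p\le2\sqrt n).
\end{equation}
By \eqref{incr}, $\Omega_{n+1}-\Omega_n=A_nI_n(s)+O(n^{-1/2})$.

Suppose $I_n(s)\ne0$ at time $t$. Then $X(t)$ lies within $2e^{-n}$ of a corner. Corners are stationary and $u$ is log-Lipschitz, so $X$ stays within $o(1)$ of that corner during the preceding unit of time. During this time $|\mu(X)|\le|B_1B_2|+o(1)$. Earlier times enter $A_n(t)$ with total weight at most $e^{-g_n}/g_n$. Thus
\[
|A_n(t)|\le\frac{(2|B_1B_2|+o(1))V_n+C}{2\pi\nu n}.
\]
Since $|I_n(s)|\le2/\pi$, we conclude that
\[
V_{n+1}\le\Big(1+\frac{\gamma_0+o(1)}n\Big)V_n+Cn^{-1/2},
\]
and hence $V_n\le Cn^\theta$. Returning to \eqref{first}, we obtain
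\begin{equation}\label{second}
|A_n|+[\omega]_{p,n}\le Cn^{\theta-1}\qquad(\sqrt n\le p\le2\sqrt n).
\end{equation}

\emph{Step 3: the vorticity.} Apply Lemma \ref{key} again, with $n=i^2$ and $p=i$ for large $i$. By \eqref{second},
\[
[\omega-A_{i^2}s]_{i,i^2}\le Ci^{2\theta-3}.
\]
Since $(i+1)^2-i^2\le3i$, the first inequality in \eqref{avg} gives
\begin{equation}\label{means}
\big|\langle\omega\rangle_{(i+1)^2}-\langle\omega\rangle_{i^2}\big|
\le Ci^{2\theta-3}+Ci^{2\theta-2}\big|\langle s\rangle_{(i+1)^2}-\langle s\rangle_{i^2}\big| .
\end{equation}
If $e^{-n}\le d(X)$, then $\langle s\rangle_n=s(X)$. Otherwise $|\langle s\rangle_n|\le Ce^nd(X)$, because $s$ is odd across the nearest wall. So the sequence $\langle s\rangle_n$ has uniformly bounded total variation.

Every point of $\T^2\times[0,T]$ lies on a particle path. Summing \eqref{means} over $i\ge i_0$ and using the Lebesgue differentiation theorem, we get
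\[
|\omega(x,t)-\langle\omega\rangle_{i_0^2}|\le Ci_0^{2\theta-2}\qquad\text{for a.e. }x,
\]
where the disc is centered at $x$. Fix $i_0$ so that the right side is at most $\frac12$.

The discs $D_{i_0^2}$ now have a fixed radius. By Stokes' theorem,
\[
|\langle\omega(t)\rangle_{i_0^2}|\le\|\omega_0\|_\infty+C\|u(t)-u_0\|_\infty
\qquad\text{and}\qquad
|\langle\omega(t)\rangle_{i_0^2}|\le C\|u(t)\|_\infty .
\]
We combine these bounds with $\|f\|_\infty\le C\|f\|_2^{3/7}\|f\|_{W^{1,8}}^{4/7}$. By Lemma \ref{mag}, $\|u(t)-u_0\|_2\le Ct$, so the first bound is at most $\|\omega_0\|_\infty+\frac12$ for $t\le T_1$, with $T_1$ small. By \eqref{energy}, the second bound is at most $\frac12$ for all $t\le T$ if $\|u_0\|_2+\|\nabla a_0\|_2\le\varepsilon_1$, with $\varepsilon_1$ small. In either case,
\[
\|\omega(t)\|_\infty\le\|\omega_0\|_\infty+1 .
\]
By Step 1, $T_\varepsilon>T_1$ in general, and $T_\varepsilon=\infty$ for small energy.

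Finally let $\varepsilon\to0$. The extra dissipation is at most $C\varepsilon\|\nabla u\|_q$ in $L^q$, and Lemmas \ref{exist} and \ref{mag} provide compactness. The limit is a solution for the kernel $k$ and satisfies the stated bound. It is unique by Lemma \ref{uniq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $\nu=\infty$, the global solution from Lemma \ref{exist} has bounded magnetic field on every finite interval, by Lemma \ref{mag}. Lemma \ref{maxp} then gives (ii), which implies (iii). If $\nu<\infty$, choose $B$ with $2B_1B_2>\pi^2\nu$, and take $a_0=0$ and $\phi_0=\sin x_1\sin x_2$. Theorem \ref{thm2}\,(b) shows that (iii) fails.
\end{proof}

\end{document}
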